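\documentclass{amsart}
\usepackage{amssymb}

\def\bR{\mathbf{R}}
\def\bE{\mathbf{E}}
\def\fS{\mathfrak{S}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\eps{\epsilon}
\def\de{\delta}
\def\si{\sigma}
\def\grad{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\Tr}{\operatorname{trace}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Op}{\operatorname{OP}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Mean Field and Classical Limits for All Times]{The Mean Field and Classical Limits\\ of Quantum Mechanics for All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

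\begin{abstract}
Golse, Mouhot and Paul have bounded a squared Monge-Kantorovich type distance between the $N$-body Schr\"odinger dynamics and the Hartree dynamics by $C(\eps+1/N)e^{\Lambda t}$, where $\eps$ is the rescaled Planck constant. We remove the exponential factor for repulsive $C^{1,1}$ potentials whose first and second derivatives decay like $|z|^{-\gamma}$ with $\gamma>3$, in dimension $d\ge3$. With positions measured at the scale $1+t$ of the expanding gas, the squared distance between Husimi functions is at most $C(\eps+1/N)$ per particle, for all times and for marginals of every order. The initial data are T\"oplitz operators with bounded, compactly supported symbol. No smallness is assumed, and the order $1/N$ is optimal. For an arbitrary repulsive $C^{1,1}$ potential, in any dimension, we prove that the mean field limit is uniform in $t\ge0$ and $\eps\in(0,1]$, without a rate. Such uniformity fails for attractive potentials, and for singular symbols.
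\end{abstract}

\keywords{Schr\"odinger equation, Hartree equation, Vlasov equation, Mean field limit, Classical limit, Monge-Kantorovich distance, Morawetz inequality}

\maketitle

\section{Statement of the problem}

In dimensionless variables and in the mean field scaling, the Hamiltonian of $N$ identical quantum particles in $\bR^d$ with even pair potential $V$ is
$$
\cH:=\tfrac12\sum_{j=1}^N|p_j|^2+U(Y)\,,\qquad U(Y):=\frac1N\sum_{j<k}V(y_j-y_k)\,.
$$
Here $Y=(y_1,\ldots,y_N)$, $p_j=-i\eps\grad_{y_j}$, and $\eps\in(0,1]$ is the rescaled Planck constant. The state of the system is a density operator which commutes with permutations and solves
\be\label{NBody}
i\eps\partial_t\rho_{\eps,N}=[\cH,\rho_{\eps,N}]\,.
\ee
Its $n$-particle marginal is written $\rho^{\mathbf n}_{\eps,N}$.

\subsection{The mean field limit}

For large $N$, one replaces (\ref{NBody}) by the Hartree equation
\be\label{Hartree}
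i\eps\partial_t\rho_\eps=[\tfrac12|p|^2+V\star\varrho_\eps,\rho_\eps]\,,\qquad\varrho_\eps(t,y):=\rho_\eps(t,y,y)\,.
\ee
If $V$ is bounded and $\rho_{\eps,N}(0)=\rho_\eps(0)^{\otimes N}$, then, for fixed $\eps,n,t$,
\be\label{Spohn}
\rho^{\mathbf n}_{\eps,N}(t)\to\rho_\eps(t)^{\otimes n}\quad\hbox{in trace norm as }N\to\infty\,;
\ee
see \cite{Spohn,BGM}.

\subsection{The classical limit}

For $z=(x,\xi)\in\bR^{2m}$ and a probability measure $\mu$ on $\bR^{2m}$, define the coherent state and the T\"oplitz density operator
$$
|z\ra(y):=(\pi\eps)^{-m/4}e^{-|y-x|^2/2\eps}e^{i\xi\cdot y/\eps}\,,\qquad T_\eps[\mu]:=\int|z\ra\la z|\,\mu(dz)\,.
$$
The Husimi function of a density operator $\rho$ is the probability density $\tilde W_\eps[\rho](z):=(2\pi\eps)^{-m}\la z|\rho|z\ra$. For smooth $V$ and $\rho_\eps(0)=T_\eps[f^{in}]$, the Husimi function of $\rho_\eps(t)$ converges weakly as $\eps\to0$ to the solution of the Vlasov equation
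\be\label{Vlasov}
\partial_tf+\xi\cdot\grad_xf+E\cdot\grad_\xi f=0\,,\qquad E:=-\grad V\star\varrho\,,\qquad\varrho:=\int f\,d\xi\,,
\ee
with $f(0)=f^{in}$. In the same way, (\ref{NBody}) leads to the $N$-body Liouville equation \cite{LionsPaul}.

\subsection{The time of validity}

Golse, Mouhot and Paul \cite{GMP} control both limits at once, by means of a quantum analogue $MK_2^\eps$ of the quadratic Monge-Kantorovich distance. For $V\in C^{1,1}$ and factorized T\"oplitz data, their main theorem gives
\be\label{GMPIneq}
\frac1nMK_2^\eps(\rho_\eps(t)^{\otimes n},\rho^{\mathbf n}_{\eps,N}(t))^2\le\left(2d\eps+\frac{8\|\grad V\|^2_{L^\infty}}{\Lambda N}\right)e^{\Lambda t}\,,
\ee
with $\Lambda=3+4\operatorname{Lip}(\grad V)^2$. This bound says nothing beyond times of order $\min(\ln N,\ln\frac1\eps)$, and this restriction is real for some potentials and data. A gas of mutually repelling particles, however, expands and becomes dilute. We ask whether, in that case, the factor $e^{\Lambda t}$ can be replaced with a constant.

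Dispersion of the mean field solution is not enough to answer this question. The $N$-body state always leaves the mean field regime with some small probability, and nothing is known a priori on its dispersion after that. Besides, for $t\gg\min(N^{1/2},\eps^{-1/2})$, the error on the positions exceeds the range of the potential. A particle by particle comparison of the forces is then useless.

\section{Main result}

Throughout the paper, $\tau:=1+t$. An expanding gas has size of order $\tau$, and we measure positions at that scale.

\begin{Def}
For probability measures on $\bR^{2dn}$, let $\dist_t$ be the Monge-Kantorovich distance of exponent $2$ defined by the cost
$$
c_t((X,\Xi),(Y,H)):=\tau^{-2}|X-Y|^2+|\Xi-H|^2\,.
$$
For density operators $\rho,\rho'$ on $L^2(\bR^{dn})$, let
$$
MK^\eps_{2,t}(\rho,\rho')^2:=\inf_R\Tr\Big(\big(\tau^{-2}|Y-Y'|^2+|\eps\grad_Y/i-\eps\grad_{Y'}/i|^2\big)R\Big)\,,
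$$
where $R$ runs through the density operators on $L^2(\bR^{dn}_Y\times\bR^{dn}_{Y'})$ with marginals $\rho$ and $\rho'$.
\end{Def}

The functional of \cite{GMP} is $MK_2^\eps=MK^\eps_{2,0}$, and $MK^\eps_2\le\tau MK^\eps_{2,t}$. Our assumptions on the potential are the following.

\smallskip
\noindent
(H1) $V$ is a nonincreasing function of $|z|$ which tends to $0$ at infinity, and $\grad V$ is Lipschitz continuous on $\bR^d$.

\noindent
(H2) $|\grad V(z)|+|\grad^2V(z)|\le C_V(1+|z|)^{-\gamma}$ a.e., for some $\gamma>3$.

\smallskip
For instance, Gaussians and the potentials $(1+|z|^2)^{-\alpha/2}$ with $\alpha>2$ satisfy both, whatever the positive coupling constant.

For an $N$-tuple $a=(a_1,\ldots,a_N)$, we write $|a|_r:=(\frac1N\sum_j|a_j|^r)^{1/r}$, and $a_\si:=(a_{\si(1)},\ldots,a_{\si(N)})$ for $\si\in\fS_N$. Given a symmetric probability measure $\mu_N^{in}$ on $(\bR^{2d})^N$, set
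$$
D_N^{in}:=\inf\bE|Z-Z'|_4^2\,,
$$
the infimum being over random pairs in which $Z$ has law $(f^{in})^{\otimes N}$ and $Z'$ has law $\mu_N^{in}$. For factorized data, $D_N^{in}=0$.

\begin{Thm}\label{T-Main}
Let $d\ge3$, let $V$ satisfy {\rm(H1)} and {\rm(H2)}, and let $f^{in}$ be a bounded probability density with compact support. Let $\rho_{\eps,N}$ and $\rho_\eps$ solve (\ref{NBody}) and (\ref{Hartree}) with initial data $T_\eps[\mu_N^{in}]$ and $T_\eps[f^{in}]$. Then, for all $\eps\in(0,1]$, $N\ge2$, $1\le n\le N$ and $t\ge0$,
\be\label{Main1}
\frac1n\dist_t\big(\tilde W_\eps[\rho_\eps(t)^{\otimes n}],\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]\big)^2\le C\Big(\eps+\frac1N+D_N^{in}\Big)\,,
\ee
and
\be\label{Main2}
\frac1nMK^\eps_{2,t}\big(\rho_\eps(t)^{\otimes n},\rho^{\mathbf n}_{\eps,N}(t)\big)^2\le C\Big(\eps+\frac1N+D_N^{in}\Big)\ln(e+t)\,.
\ee
Inequality (\ref{Main1}) also holds with $f(t)^{\otimes n}$ in place of $\tilde W_\eps[\rho_\eps(t)^{\otimes n}]$. The constant $C$ depends only on $d,\gamma,C_V,\|f^{in}\|_{L^\infty}$ and the radius of a centered ball containing the support of $f^{in}$.
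\end{Thm}

In particular, the factor $e^{\Lambda t}$ in (\ref{GMPIneq}) may be replaced with $C\tau^2\ln(e+t)$, without any change of functional. If no rate is required, the restrictions on the dimension, on the decay of $V$ and on the size of $\eps$ all disappear.

\begin{Thm}\label{T-General}
Let $d\ge1$, let $V$ satisfy {\rm(H1)}, and let $f^{in}$ be a probability density with finite moments of order $4$. Take $\rho_\eps(0)=T_\eps[f^{in}]$ and $\rho_{\eps,N}(0)=\rho_\eps(0)^{\otimes N}$. Then, for each $n\ge1$,
$$
\lim_{N\to\infty}\ \sup_{0<\eps\le1}\ \sup_{t\ge0}\ \dist_t\big(\tilde W_\eps[\rho_\eps(t)^{\otimes n}],\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]\big)=0\,.
$$
\end{Thm}

The next statement shows that neither repulsion nor absolute continuity can be dropped, and that the order $1/N$ in (\ref{Main1}) cannot be lowered for $n=N$. For factorized T\"oplitz data, set
$$
\Delta_{n,N}(t):=\liminf_{\eps\to0}\dist_t\big(\tilde W_\eps[\rho_\eps(t)^{\otimes n}],\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]\big)\,.
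$$

\begin{Prop}\label{P-Sharp}
For each $d\ge1$, there is a function $V_0\in C_c^\infty(\bR^d)$ satisfying {\rm(H1)} with the following properties. In each case $f^{in}$ has compact support.

\noindent
(1) For $V=-V_0$ and some bounded density $f^{in}$, one has $\liminf_N\Delta_{1,N}(t_N)>0$ with $t_N=O(\sqrt N)$.

\noindent
(2) For $V=V_0$ and some singular measure $f^{in}$, one has $\liminf_N\Delta_{1,N}(t_N)>0$ with $t_N=2^{-1/2}\ln N$.

\noindent
(3) For $V=V_0$ and some bounded density $f^{in}$, one has $\liminf_N\Delta_{N,N}(1)>0$.
\end{Prop}

Three questions are left open. We do not know whether the logarithm in (\ref{Main2}) is needed. The term $\eps$ of (\ref{GMPIneq}) is still present in (\ref{Main1}), so that Theorem \ref{T-Main}, like \cite{GMP}, is informative for small $\eps$ only. Finally, we obtain no rate when $d\le2$ or $\gamma\le3$.

\smallskip
Several works following \cite{GMP} give estimates which are uniform in $\eps$, on bounded time intervals. Golse and Paul \cite{GP17} compare (\ref{NBody}) directly with (\ref{Vlasov}). Golse, Paul and Pulvirenti \cite{GPP} obtain a doubly logarithmic rate for all $\eps$, and Guo, Liang and Wang \cite{GLW} a logarithmic rate. For smooth potentials, Golse and Paul \cite{GP19} reach the rate $N^{-1/2}$ in a dual Sobolev norm, with a constant which is doubly exponential in $t$.

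For $\eps=1$ and pure states, dispersion has been used to get errors which grow slowly \cite{GM} or remain bounded in time \cite{DL,NRS}. The long time classical limit of the Hartree equation alone is studied in \cite{Lafleche,HH} under smallness assumptions, and in \cite{Smith} at positive density. In classical mechanics, the mean field limit holds for polynomial times near certain stable equilibria \cite{CR}, and breaks down in logarithmic time near unstable ones \cite{HKN}. We know of no published estimate for the mean field limit which is uniform both in time and as $\eps\to0$.

\smallskip
The proof of Theorem \ref{T-Main} rests on three arguments.

\smallskip
\noindent
(a) A monotonicity formula valid for every $N$-body state. It says that, up to a relabeling of the particles, the distance to a freely expanding configuration is controlled by an almost minimal nonincreasing energy. This is a positive commutator estimate in the tradition of Morawetz and Lavine \cite{Lavine}. The multiplier is the convex function of the optimal assignment problem, which appears in another context in \cite{Brenier}. Quantizing it with freely evolving Gaussians cancels the usual bi-Laplacian error.

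\noindent
(b) A Dobrushin type inequality in the spirit of \cite{GMP,GP17}, for a cost of order four. Its linear part is integrable in time, and its nonlinear part is quadratic.

\noindent
(c) A substitute for a stopping time, which switches from (b) to (a) when the cost becomes too large. It consists in adding the \emph{inverses} of the two operators. Truncating the deviation is a known device in the classical case \cite{BP}, but here the quantities involved do not commute.

\smallskip
We also need the decay of large solutions of (\ref{Vlasov}). We deduce it from the dilation identity \cite{IR,Perthame}, the passage estimates of \cite{Pfaffelmoser,Schaeffer}, and the Jacobian bound of \cite{BD}. The first two tools have recently been used by Wang \cite{Wang} to bound the velocities in the Vlasov-Poisson system.

Section \ref{S-Class} gathers the classical estimates, and section \ref{S-Mono} the monotonicity formulas. Theorems \ref{T-Main} and \ref{T-General} and Proposition \ref{P-Sharp} are proved in sections \ref{S-Main}, \ref{S-General} and \ref{S-Sharp}. The appendices contain a probabilistic lemma and some facts on Husimi functions and couplings.

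\section{Estimates in Classical Mechanics}\label{S-Class}

In this section the hypotheses are those of Theorem \ref{T-Main}. Decreasing $\gamma$, we assume that $3<\gamma<4$, and we set $\chi(z):=(1+|z|)^{-\gamma}$. Sums over $R$ run through $R=1,2,4,\ldots$ By (H1) and (H2),
\be\label{VDyad}
0\le V(z)\le C\sum_RR^{1-\gamma}\mathbf 1_{|z|\le R}\le C\sum_RR^{1-\gamma}\chi(z/R)\,.
\ee
By a characteristic we mean a solution of $\dot x=\xi$, $\dot\xi=E(t,x)$ starting from the support of $f^{in}$.

\subsection{Dispersion for the Vlasov equation}

\begin{Prop}\label{P-Decay}
One has $\varrho\le C\tau^{-d}$ and $\chi\star\varrho\le C\tau^{-3}$. For each characteristic, there is $v\in\bR^d$ with $|v|\le C$ such that
\be\label{Asympt}
|\xi(t)-v|+|x(t)/\tau-v|\le C/\tau\,,\qquad t\ge0\,.
\ee
\end{Prop}

\begin{proof}
We use $\tau\ge1$ as the time variable. Let $w:=\xi-x/\tau$, and let $w_*(\tau)$ be the supremum of $|w|$ over all characteristics. Along a characteristic,
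\be\label{tauw}
(\tau w)'=\tau E\,.
\ee
Set $\beta:=\min(d,\gamma)\ge3$. If $0\le g\le Cq^d$ and $\int g\le1$, then $\chi\star g\le Cq^\beta$. (For $d\ge4$, split the integral at $|z|=1/q$.) Since $\varrho\le Cw_*^d$, this gives
\be\label{Ew}
|E|+|\grad E|\le C\chi\star\varrho\le C\min(1,w_*^3)\,.
\ee

\smallskip
\noindent
\emph{Step 1: the energy.} Let $K:=\frac12\iint|w|^2f$ and $I:=\frac12\int\varrho\,V\star\varrho$. Then
$$
(K+I)'=-\frac{2K}\tau+\frac1{2\tau}\iint(x-x')\cdot\grad V(x-x')\varrho(x)\varrho(x')dxdx'\le-\frac{2K}\tau\,.
$$
As $f$ is bounded, the usual interpolation inequality gives $\int\varrho^{1+2/d}\le CK$. By Young's inequality, the $\varrho\otimes\varrho$-measure of $\{|x-x'|\le R\}$ is at most $C(KR^2)^{2d/(d+2)}$. It is also at most $1$. Choose $1<a<\min(\frac65,\frac{\gamma-1}2)$. The same measure is then at most $C(KR^2)^a$, and (\ref{VDyad}) gives $I\le CK^a$.

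Since $K$ is bounded, $K+I\le CK$, and therefore $K+I\le C\tau^{-c}$ for some $c>0$. Hence $(K+I)'\le-\frac2\tau(1-C\tau^{-c(a-1)})(K+I)$, so that
\be\label{KDecay}
K+\int\varrho^{1+2/d}dx\le C\tau^{-2}\,.
\ee

\smallskip
\noindent
\emph{Step 2: the impulse.} Let $J(T,T')$ be the supremum of $\int_T^{T'}|E(s,x(s))|ds$ over all characteristics. Let $M(T,q)$ be the mass of $\{|w|\ge q\}$ at time $T$, so that $M(T,q)\le C(Tq)^{-2}$. We claim that, for some constant $C_1$ and all $0<q\le1$, $\ell>0$,
\be\label{Impulse}
B:=C_1\Big(q^\beta\ell+\frac{M(T,q)}q\Big)<\frac q4\quad\Longrightarrow\quad J(T,T+\ell)\le B\,.
\ee
By continuity in $T'$, it suffices to show that $J(T,T')\le q/4$ implies $J(T,T')\le B$, for $T'\le T+\ell$.

Fix a characteristic $(x,\xi)$. Call another one $(x',\xi')$ slow if $|w'(T)|<q$ or $|\xi'(T)-\xi(T)|<q$. By (\ref{tauw}), a slow characteristic satisfies $|w'|\le2q$ or $|\xi'-\xi|\le2q$ on $[T,T']$. The slow characteristics thus have spatial density at most $Cq^d$, and contribute at most $Cq^\beta$ to $|E(s,x(s))|$. The others have mass at most $M(T,q)$. For each of them, the component of $\xi'-\xi$ along its initial direction stays above $q/2$, so that $\int_T^{T'}\chi(x-x')ds\le C/q$. This proves (\ref{Impulse}).

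Take $q=AT^{-1/2}$ and $\ell=A^{-6}T$, with $A$ a large constant and $T\ge A^2$. Then $B\le CA^{-3}T^{-1/2}<q/4$. Covering $[T,2T]$ with a bounded number of such intervals gives $J(T,2T)\le CT^{-1/2}$. For $T\le A^2$ this follows from (\ref{Ew}). By (\ref{tauw}) and (\ref{Ew}),
\be\label{Crit}
w_*\le C\tau^{-1/2}\,,\qquad|E|+|\grad E|\le C\tau^{-3/2}\,.
\ee

\smallskip
\noindent
\emph{Step 3: a small gain.} We show that $T^{1/2}J(T,2T)\to0$ as $T\to\infty$, at a rate depending only on the data listed in Theorem \ref{T-Main}. If $d\ge4$, then $\beta>3$, and it suffices to use (\ref{Impulse}) with $\ell=T$ and $q=AT^{-1/2}$, where $A$ is arbitrarily large.

Let $d=3$. Fix $\theta>0$, and let $\mathcal B$ be the set of characteristics such that $\int_T^{2T}|E|ds\ge\theta T^{-1/2}$. Put $O_s:=\{x:|E(s,x)|\ge\frac\theta2T^{-3/2}\}$. As $\chi\in L^1$, (\ref{KDecay}) gives $|O_s|\le C_\theta T^{1/2}$ for $s\in[T,2T]$. By (\ref{Crit}), each characteristic in $\mathcal B$ has $x(s)\in O_s$ for a set of times of measure at least $c_\theta T$.

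Cut $[T,2T]$ into equal intervals of length $h$, where $cT^{3/4}\le h$ and $h^2|\grad E|\le1$. Call $(s_1,s_2)$ admissible if both times belong to the same interval and $|s_1-s_2|\ge c_\theta^2h/4$. The admissible pairs have area at most $Th$. By the Cauchy-Schwarz inequality, for each characteristic in $\mathcal B$, the admissible pairs such that $x(s_1)\in O_{s_1}$ and $x(s_2)\in O_{s_2}$ have area at least $c_\theta^2Th/2$.

On the other hand, since $h^2|\grad E|\le1$, for $x(s_1)$ fixed the map $\xi(s_1)\mapsto x(s_2)$ multiplies distances by at least $|s_1-s_2|/2$. For an admissible pair, the characteristics with $x(s_1)\in O_{s_1}$ and $x(s_2)\in O_{s_2}$ therefore have mass at most
$$
C|O_{s_1}||O_{s_2}||s_1-s_2|^{-3}\le C_\theta T^{-5/4}\,.
$$
By Fubini's theorem, the mass of $\mathcal B$ is at most $C_\theta T^{-5/4}$.

Now let $\eta>0$. By (\ref{tauw}) and (\ref{Crit}), there is an integer $k=k(\eta)$ such that, for $T\ge2^k$, the inequality $|w(T)|\ge\eta T^{-1/2}$ implies $\int_{2^{-k}T}^T|E|ds\ge\frac\eta2T^{-1/2}$. Applying the previous bound on $k$ dyadic intervals, we get $M(T,\eta T^{-1/2})\le C_\eta T^{-5/4}$. For $\eta$ small and $T$ large, (\ref{Impulse}) with $q=\eta T^{-1/2}$ and $\ell=T$ gives
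$$
J(T,2T)\le(C_1\eta^3+C_\eta T^{-1/4})T^{-1/2}\,,
$$
as required.

\smallskip
\noindent
\emph{Step 4.} Let $u:=\tau w_*$. Step 3 and (\ref{tauw}) show that $u^2/\tau\to0$. By (\ref{tauw}) and (\ref{Ew}), $u(\tau)\le u(T)+C_2\int_T^\tau u^3s^{-2}ds$. Choose $T\le C$ such that $u(T)^2\le T/4C_2$. Comparison with the differential equation gives $u^2\le T/2C_2$ on $[T,\infty)$. Thus $w_*\le C/\tau$. The bounds on $\varrho$ and $\chi\star\varrho$ follow, and (\ref{Asympt}) holds with $v:=\lim\xi(t)$.
\end{proof}

\subsection{Controlling the consistency error}

Let $Z=(z_1,\ldots,z_N)$ have law $(f^{in})^{\otimes N}$. Let $(x_j(t),\xi_j(t))$ be the characteristic starting from $z_j$, and $v_j$ its limit velocity. We write $X,\Xi,v$ for the corresponding $N$-tuples. Set
$$
F_j(Y):=-\frac1N\sum_k\grad V(y_j-y_k)\,,\qquad e(t):=\big|\big(F_j(X(t))-E(t,x_j(t))\big)_j\big|_4\,.
$$

\begin{Lem}\label{L-Prob}
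One has $\bE\big(\int_0^{\sqrt N}e(t)dt\big)^2\le C/N$. There is an event $\Omega$ of probability at least $1-1/N$ on which, for all $\tau\le\sqrt N$, $x\in\bR^d$ and $R\ge1$,
\be\label{Count}
\frac1N\#\{k:|x_k(t)-x|\le R\}\le C\omega(R)\,,\qquad\omega(R):=\Big(\frac R\tau\Big)^{8/3}+\frac1N\,.
\ee
\end{Lem}

The proof is given in Appendix \ref{A-Prob}.

\subsection{Stability of the force}

The following lemma assumes nothing on the configuration $Y$. Let $m_j(Y):=\frac1N\sum_k\chi(y_j-y_k)$.

\begin{Lem}\label{L-Force}
Let $1\le\tau\le\sqrt N$, and let $X$ satisfy (\ref{Count}). For $Y\in\bR^{dN}$, set $A:=|Y-X|_4/\tau$ and $\lambda_0:=\tau^{-5/3}+\tau/N$. Then
$$
|F(Y)-F(X)|_4\le C(\lambda_0A+A^2)\,,\qquad|m(Y)|_4\le C(\lambda_0+A)\,,
$$
and $U(Y)/N\le C(\tau^{-2}+A^2)$.
\end{Lem}

\begin{proof}
Let $g$ satisfy $|g|+|\grad g|\le C\chi$, and put $g_j(Y):=\frac1N\sum_kg(y_j-y_k)$. We first prove that
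\be\label{gStab}
\big|(g_j(Y)-g_j(X))_j\big|_4\le C(\lambda_0A+A^2)\,.
\ee
Let $d_j:=|y_j-x_j|$, and let $R_*$ be the least power of $2$ such that $R_*\ge\max(1,\tau A^{3/5})$. Note that $\chi(z+z')\le C\chi(z/R)$ if $|z'|\le2R$ and $R\ge1$. According to whether $\max(d_j,d_k)$ is at most $1$, lies in $(R/2,R]$ with $2\le R\le R_*$, or exceeds $R_*$, we find that
$$
|g(y_j-y_k)-g(x_j-x_k)|\le C(d_j+d_k)K_{jk}\,,
$$
where
$$
K_{jk}:=\sum_{R\le R_*}\frac1R\,\chi\Big(\frac{x_j-x_k}R\Big)+\frac1{R_*}\chi(y_j-y_k)\,.
$$
Since $\gamma>8/3$, (\ref{Count}) implies $\frac1N\sum_k\chi((x-x_k)/R)\le C\omega(R)$ for all $x$. The proportion of indices $k$ with $d_k>R_*$ is at most $(\tau A/R_*)^4\le(R_*/\tau)^{8/3}$. For the other indices, $\chi(y_j-y_k)\le C\chi((y_j-x_k)/R_*)$. Hence $m_j(Y)\le C\omega(R_*)$, and
$$
\frac1N\sum_kK_{jk}\le C\sum_{R\le R_*}\frac{\omega(R)}R\le\frac C\tau\Big(\Big(\frac{R_*}\tau\Big)^{5/3}+\frac\tau N\Big)\le\frac C\tau(\lambda_0+A)\,.
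$$
The kernel $K_{jk}$ is symmetric, so that (\ref{gStab}) follows from Schur's test in $\ell^4$.

The choice $g=-\grad V$ gives the first inequality. The choice $g=\chi$ gives the second, because $m_j(X)\le C\lambda_0$ and $m_j(Y)\le1$.

For $R\le\tau$, the pair $(X/R,\tau/R)$ also satisfies (\ref{Count}). Apply (\ref{gStab}) with $g=\chi$ to $X/R,Y/R,\tau/R$, which leaves $A$ unchanged. Since $N\ge\tau^2$, we get
$$
\frac1{N^2}\sum_{j,k}\chi\Big(\frac{y_j-y_k}R\Big)\le C\Big(\frac{R^2}{\tau^2}+A^2\Big)\,.
$$
This is trivially true for $R>\tau$. The bound on $U$ now follows from (\ref{VDyad}), as $\gamma>3$.
\end{proof}

\section{Monotonicity Formulas}\label{S-Mono}

Here $d\ge1$ and $V$ satisfies (H1). We assume for the moment that $V$ is smooth with bounded derivatives, so that $e^{-it\cH/\eps}$ preserves the Schwartz space $\cS$. Operator inequalities are meant as quadratic forms on $\cS$. For a family of operators $B(t)$, we write
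$$
\dot B:=\partial_tB+\frac i\eps[\cH,B]\,.
$$
We call $B$ \emph{nonincreasing} if $\la\psi(t),B(t)\psi(t)\ra$ is nonincreasing for each solution $\psi(t)=e^{-it\cH/\eps}\psi(0)$ in $\cS$. The notation $|\cdot|_2^2$ is also used for $N$-tuples of operators. In this section $v\in\bR^{dN}$ is arbitrary.

\subsection{The dilation identity}

Let $\cE(t):=\frac12|p-Y/\tau|_2^2+U/N$.

\begin{Lem}\label{L-Dil}
One has $\dot\cE\le-\tau^{-1}|p-Y/\tau|_2^2$. For each $L\ge1$, the family
$$
\cR_v(t):=\cE(t)+L^{-1}\tau^{-1/L}|Y/\tau-v|_2^2
$$
is nonincreasing.
\end{Lem}

\begin{proof}
With $w:=p-Y/\tau$, one has $\dot w=-\grad U-w/\tau$ and $(Y/\tau)^{\displaystyle\cdot}=w/\tau$. Thus $\tau\dot\cE=-|w|_2^2+Y\cdot\grad U/N$, and $Y\cdot\grad U\le0$ by (H1). By the Cauchy-Schwarz inequality, the derivative of $|Y/\tau-v|_2^2$ is at most $\tau^{-1}(L|w|_2^2+L^{-1}|Y/\tau-v|_2^2)$. The second assertion follows.
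\end{proof}

\subsection{The energy of the optimal assignment}

For $Y\in\bR^{dN}$, let $\si(Y)$ be a permutation maximizing $Y\cdot v_\si$. It also minimizes $|Y/\tau-v_\si|$, for every $\tau$. We use the positive quantization $\Op_t^s$ of functions of $(Y,H)\in\bR^{2dN}$ described in Appendix \ref{A-Husimi}, where $s\ge1$ is a fixed parameter.

\begin{Lem}\label{L-Mora}
The family
$$
\cM_v(t):=\cE(t)+\Op_t^s\big(\tfrac12|H-v_{\si(Y)}|_2^2\big)+U/N
$$
is nonincreasing. For $\tau\ge s$, with $C$ depending only on $d$,
\be\label{MLow}
\Op_t^s\Big(\min_\si\big(|Y/\tau-v_\si|_2^2+|H-v_\si|_2^2\big)\Big)\le C(\cM_v+\eps/s)\,,
\ee
\be\label{MUp}
\cM_v\le C\Big(\cE+\eps/s+\Op_t^s\big(\min_\si|Y/\tau-v_\si|_2^2\big)\Big)\,.
\ee
\end{Lem}

\begin{proof}
The function $\phi(Y):=\max_\si Y\cdot v_\si$ is convex, Lipschitz and invariant under permutations. Almost everywhere, $\grad\phi=v_{\si(Y)}$ and $|\grad\phi|=|v|$. Hence
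$$
N(\cM_v-\cE)=\cH-B(t)+\hbox{const.}\,,\qquad B(t):=\Op_t^s(H\cdot\grad\phi(Y))\,,
$$
and it is enough to prove that $\dot B\ge0$.

With the Gaussian vectors $\zeta,\zeta'$ of Appendix \ref{A-Husimi}, the Weyl symbol of $B(t)$ is
$$
\bE\big[(H+\zeta')\cdot\grad\phi(Y+\zeta+t\zeta')\big]=H\cdot\grad\phi_t(Y)+\partial_t\phi_t(Y)\,,
$$
where $\phi_t(Y):=\bE\,\phi(Y+\zeta+t\zeta')$. The contribution of $\partial_t$ and of the kinetic energy to $\dot B$ is obtained by applying $\partial_t+H\cdot\grad_Y$ to this symbol. It equals $\Op_t^s(\grad^2\phi(Y)H\cdot H)$, whose symbol is a nonnegative measure. It is therefore nonnegative.

The Weyl symbol being affine in $H$, the contribution of the potential is exactly
$$
-\grad\phi_t\cdot\grad U=-\frac1N\sum_{j<k}(\grad_{y_j}\phi_t-\grad_{y_k}\phi_t)\cdot\grad V(y_j-y_k)\,.
$$
The function $\phi_t$ is convex, and takes the same value at $Y$ and at the point obtained by exchanging $y_j$ and $y_k$. Hence $(\grad_{y_j}\phi_t-\grad_{y_k}\phi_t)\cdot(y_j-y_k)\ge0$. By (H1), $-\grad V(z)$ is a nonnegative multiple of $z$. This contribution is thus nonnegative as well.

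Finally, $|H-v_{\si(Y)}|_2$ and $|Y/\tau-v_{\si(Y)}|_2$ differ by at most $|H-Y/\tau|_2$. Together with (\ref{Noise}) and $0\le U/N\le\cE$, this gives (\ref{MLow}) and (\ref{MUp}).
\end{proof}

The monotonicity of $\cE$ and $\cM_v$ extends to all potentials satisfying (H1) and all density operators with finite second moments. Indeed, (H1) is preserved by convolution with a radial nonincreasing mollifier, and $\psi(t)$ depends continuously on $\psi(0)$ and on $V\in W^{1,\infty}$ in the norm $\|\psi\|_{H^1}+\||Y|\psi\|_{L^2}$.

\section{Proof of Theorem \ref{T-Main}}\label{S-Main}

Mollifying $V$ also preserves (H2), up to a fixed factor. For fixed $\eps,N,t$, the operators $\rho_{\eps,N}(t)$ and $\rho_\eps(t)$ then converge in trace norm, and $f(t)$ converges weakly. The left hand sides in Theorem \ref{T-Main} are lower semicontinuous (Appendix \ref{A-Husimi}). We may therefore assume that $V$ is smooth with bounded derivatives.

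\subsection{The cost operator}

Let $(Z,Z')$ be a coupling of $(f^{in})^{\otimes N}$ and $\mu_N^{in}$, invariant under simultaneous permutations, such that $\bE|Z-Z'|_4^2\le D_N^{in}+1/N$. With the notation of Lemma \ref{L-Prob}, define the random numbers
$$
\de:=\sqrt\eps+\frac1{\sqrt N}+\int_0^{\sqrt N}e(t)dt+\mathbf 1_{\Omega^c}+|Z-Z'|_4\,,\qquad T:=\max\Big(\frac1\de-1,0\Big)\,.
$$
That lemma gives
\be\label{Edelta}
\bE\de^2\le C(\eps+1/N+D_N^{in})\,.
\ee
Until section \ref{SS-End}, the pair $(Z,Z')$ is fixed. If $\de<1$, then Lemma \ref{L-Force} applies to $X(t)$ for all $t\in[0,T]$. Set
$$
P_j:=p_j-\xi_j(t)\,,\qquad Q_j:=\frac{y_j-x_j(t)}\tau\,,\qquad S_j:=P_j-Q_j\,,
$$
and
$$
c_j:=|P_j|^2+|S_j|^2\,,\qquad\cC(t):=\de^4+\frac1N\sum_jc_j^2\,,\qquad a(Y):=(\de^4+|Q|_4^4)^{1/4}\,.
$$
The components of $P_j$ and $S_j$ form $d$ canonical pairs, with commutator $i\eps/\tau$. The $c_j$ are thus commuting harmonic oscillators. They have a common basis of Hermite functions, and their eigenvalues are $(2k+d)\eps/\tau$ with $k\ge0$ an integer. In particular $\cC(t)^{-1}$ preserves $\cS$, and
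\be\label{C2}
\eps+\de^2+|P|_2^2+|Q|_2^2+|S|_2^2\le C\cC^{1/2}\,.
\ee

\begin{Lem}\label{L-Osc}
Let $M$ be a fixed homogeneous polynomial of degree $2k$ in the components of $P_j,S_j$. For $0\le r\le1$ and $\psi\in\cS$,
$$
\|\cC^rM\psi\|\le C\|\cC^rc_j^k\psi\|\,,\qquad\|a^{4r}\psi\|\le C\|\cC^r\psi\|\,.
$$
\end{Lem}

\begin{proof}
Expand $M$ in products of $2k$ creation and annihilation operators. Each product is a weighted shift of the Hermite basis, with weight at most $C$ times the eigenvalue of $c_j^k$. It changes the eigenvalue of $c_j$, and hence that of $\cC$, by a bounded factor. This proves the first inequality.

In particular, $|Q_j|^4\le Cc_j^2$ and $|Q_j|^8\le Cc_j^4$. For $j\ne l$, it follows that $|Q_j|^4|Q_l|^4\le Cc_j^2c_l^2$, since the two factors act on different variables. Summing, we get $a^8\le C\cC^2$. The second inequality follows from the operator monotonicity of $x\mapsto x^r$.
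\end{proof}

\subsection{The Dobrushin type estimate}

Let $\lambda:=\lambda_0+e/\de$ and $\theta:=(\de/\tau)^{1/2}$. By the choice of $\de$ and $T$,
\be\label{Integrable}
\int_0^T(\lambda+\theta)dt\le C\,.
\ee

\begin{Lem}\label{L-Dob}
If $\de<1$, then, for $0\le t\le T$,
$$
\dot\cC\le C(\lambda+\theta)\cC+C\theta\de^{-2}\cC^2(\tau^{-2}+\cC^{1/2})^{-1}\,.
$$
\end{Lem}

\begin{proof}
Let $G_j:=F_j(Y)-E(t,x_j(t))$. Then $|\grad_{y_j}G_j|\le Cm_j$, and Lemma \ref{L-Force} gives, pointwise in $Y$,
\be\label{GBound}
|G|_4\le C(\lambda a+a^2)\,,\qquad|m|_4\le C(\lambda+a)\,.
\ee
One has $\dot P_j=G_j$ and $\dot S_j=G_j-S_j/\tau$. With $\Pi_j:=P_j+S_j$, this yields
$$
\dot c_j=B_j-\frac2\tau|S_j|^2\,,\qquad B_j:=G_j\cdot\Pi_j+\Pi_j\cdot G_j=2G_j\cdot\Pi_j-2i\eps\Div_{y_j}G_j\,.
$$
The commutation relations imply that
$$
\tfrac12\big(|P_j|^2|S_j|^2+|S_j|^2|P_j|^2\big)=\sum_{\alpha=1}^dP_j^\alpha|S_j|^2P_j^\alpha-\frac{d\eps^2}{\tau^2}\ge-\frac{d\eps^2}{\tau^2}\,.
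$$
Write $\la B\ra:=\la\psi,B\psi\ra$ for $\psi\in\cS$. Since $\eps^2\le\cC$ and $\tau^{-3}\le\lambda$,
\be\label{CDot}
\la\dot\cC\ra=\frac2N\sum_j\Re\la c_j\psi,\dot c_j\psi\ra\le C\lambda\la\cC\ra+2\la\cC\ra^{1/2}\Big(\frac1N\sum_j\|B_j\psi\|^2\Big)^{1/2}.
\ee

Let $I_j^2:=\sum_\alpha\||G_j|\Pi_j^\alpha\psi\|^2$. Integrating by parts,
$$
I_j^2\le\int|G_j|^2|\psi|\,\big||\Pi_j|^2\psi\big|\,dY+C\eps\|m_j\psi\|I_j\,.
$$
Absorb the last factor $I_j$ in the left hand side, and use the Cauchy-Schwarz inequality in $j$. With $\ell(Y):=\big(\frac1N\sum_j\big||\Pi_j|^2\psi(Y)\big|^2\big)^{1/2}$, we obtain
$$
\frac1N\sum_j\|B_j\psi\|^2\le C\int|G|_4^2|\psi|\,\ell\,dY+C\eps^2\int|m|_4^2|\psi|^2dY\,.
$$
By (\ref{GBound}) and $\eps^2\le a^4$, the right hand side is at most
$$
C\lambda^2\|a^2\psi\|\big(\|\ell\|+\|a^2\psi\|\big)+C\|a^3\psi\|\big(\|a\ell\|+\|a^3\psi\|\big)\,.
$$
Lemma \ref{L-Osc} gives $\|\ell\|^2\le C\la\cC\ra$ and
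$$
\|a\ell\|^2\le\frac CN\sum_j\|\cC^{1/4}|\Pi_j|^2\psi\|^2\le\frac CN\sum_j\|\cC^{1/4}c_j\psi\|^2\le C\la\cC^{3/2}\ra\,.
$$
Hence $\frac1N\sum_j\|B_j\psi\|^2\le C\la\lambda^2\cC+\cC^{3/2}\ra$. Inserting this in (\ref{CDot}),
$$
\dot\cC\le C(\lambda+\theta)\cC+C\theta^{-1}\cC^{3/2}\,.
$$
It remains to note that, for each $x>0$,
$$
\theta^{-1}x^{3/2}\le\theta x+2\theta\de^{-2}x^2(\tau^{-2}+x^{1/2})^{-1}\,.
$$
If $x^{1/2}\le\theta^2$, the first term suffices. Otherwise $x^{1/2}>\de/\tau$, and $\de\tau\le1$ gives $\tau^{-2}+x^{1/2}\le2x^{1/2}/(\de\tau)$, so that the second term suffices.
\end{proof}

\subsection{Stopping the estimate}

Operators on $\cS$ bounded below by a positive constant are identified with their Friedrichs extensions. For these, $B_1\le B_2$ as closed forms if and only if $B_2^{-1}\le B_1^{-1}$ (\cite{Kato}, Theorem VI.2.21).

\begin{Lem}\label{L-Stop}
Let $\cL(t)\ge\de^2$ be a nonincreasing family such that
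\be\label{LUp}
\cL(t)\le C(\tau^{-2}+\cC(t)^{1/2})\quad\hbox{for }0\le t\le T\,.
\ee
Let $t_*\ge0$, and let $\cD\ge\de^2$ satisfy $\cD\le C\cL(t_*)$ and $\cD\le C\cC(t_*)^{1/2}$. Then every solution $\psi(t)$ in $\cS$ satisfies
$$
\la\psi(t_*),\cD\psi(t_*)\ra\le C\de^{-2}\la\psi(0),\cC(0)\psi(0)\ra\,.
$$
\end{Lem}

\begin{proof}
For an arbitrary solution $\varphi(t)$ in $\cS$, set
$$
\alpha(t):=\de^2\la\varphi(t),\cC(t)^{-1}\varphi(t)\ra\,,\qquad\beta(t):=\la\varphi(t),\cL(t)^{-1}\varphi(t)\ra\,.
$$
The function $\beta$ is nondecreasing on $[0,\infty)$. On $(0,T)$, Lemma \ref{L-Dob} and (\ref{LUp}) give
$$
\begin{aligned}
\alpha'&=-\de^2\la\cC^{-1}\varphi,\dot\cC\,\cC^{-1}\varphi\ra\\
&\ge-C(\lambda+\theta)\alpha-C\theta\la\varphi,(\tau^{-2}+\cC^{1/2})^{-1}\varphi\ra\ge-C(\lambda+\theta)\alpha-C\theta\beta\,.
\end{aligned}
$$
By (\ref{Integrable}) and the monotonicity of $\beta$,
$$
\alpha(0)\le C(\alpha(t)+\beta(t))\,,\qquad0\le t\le T\,.
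$$
Recall that $\de^2\le\cC^{1/2}\le\de^{-2}\cC$. If $t_*\le T$, both $\alpha(t_*)$ and $\beta(t_*)$ are at most $C\la\varphi(t_*),\cD^{-1}\varphi(t_*)\ra$. If $t_*>T$, we use that $(1+T)^{-2}\le\de^2$. By (\ref{LUp}), $\cL(T)\le C\de^{-2}\cC(T)$, so that $\alpha(T)\le C\beta(T)$ and
$$
\alpha(0)\le C\beta(T)\le C\beta(t_*)\le C\la\varphi(t_*),\cD^{-1}\varphi(t_*)\ra\,.
$$
In both cases, since $\varphi(0)$ is arbitrary,
$$
\de^2\cC(0)^{-1}\le Ce^{it_*\cH/\eps}\cD^{-1}e^{-it_*\cH/\eps}\,.
$$
Taking inverses proves the lemma.
\end{proof}

\subsection{End of the proof of Theorem \ref{T-Main}}\label{SS-End}

Let $\psi(t):=e^{-it\cH/\eps}|Z'\ra$, so that $\rho_{\eps,N}(t)=\bE|\psi(t)\ra\la\psi(t)|$. A Gaussian computation gives $\la Z'|c_j(0)^2|Z'\ra\le C(\eps^2+|z_j-z_j'|^4)$. The conclusion of Lemma \ref{L-Stop} therefore becomes
\be\label{DBound}
\la\psi(t_*),\cD\psi(t_*)\ra\le C\de^2\,.
\ee

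Let $v$ be the $N$-tuple of limit velocities, and take $s=1$. We use the two nonincreasing families
$$
\cL:=\de^2+\tau^{-2}+\cM_v\qquad\hbox{and}\qquad\cL:=\de^2+\tau^{-2}+\cR_v\,.
$$
Both satisfy (\ref{LUp}). Indeed, by (\ref{Asympt}) and (\ref{C2}),
$$
|p-Y/\tau|_2^2+|Y/\tau-v|_2^2\le C(\tau^{-2}+\cC^{1/2})\,.
$$
If $\de<1$, Lemmas \ref{L-Force} and \ref{L-Osc} give $U/N\le C(\tau^{-2}+a^2)\le C(\tau^{-2}+\cC^{1/2})$ on $[0,T]$. If $\de\ge1$, then $T=0$, and it suffices that $U/N\le C$. This settles the case of $\cR_v$. For $\cM_v$, we use (\ref{MUp}) and (\ref{Noise}) in addition.

\smallskip
\noindent
\emph{Proof of (\ref{Main1}).} Fix $t=t_*$, and take the first family and
$$
\cD:=\de^2+\Op_t^1\Big(\min_\si\big(\tau^{-2}|Y-X_\si(t)|_2^2+|H-\Xi_\si(t)|_2^2\big)\Big)\,.
$$
Choosing $\si$ to be the identity shows that $\cD\le C\cC^{1/2}$. Inequalities (\ref{Asympt}) and (\ref{MLow}) show that $\cD\le C\cL$. Thus (\ref{DBound}) holds.

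Given $(Z,Z')$, draw $(Y,H)$ according to the density $h_t^1[|\psi(t)\ra\la\psi(t)|]$ of Appendix \ref{A-Husimi}. Then $(Y,H)$ has law $h_t^1[\rho_{\eps,N}(t)]$, while $(X(t),\Xi(t))$ has law $f(t)^{\otimes N}$. By (\ref{DBound}), (\ref{Relabel}), (\ref{Switch}) and (\ref{Edelta}),
\be\label{ToVlasov}
\frac1n\dist_t\big(f(t)^{\otimes n},\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]\big)^2\le C\Big(\eps+\frac1N+D_N^{in}\Big)\,.
\ee
Apply this to factorized data, and let $N\to\infty$ with $\eps,n,t$ fixed. By (\ref{Spohn}),
$$
\frac1n\dist_t\big(f(t)^{\otimes n},\tilde W_\eps[\rho_\eps(t)^{\otimes n}]\big)^2\le C\eps\,.
$$
Together with (\ref{ToVlasov}), this proves (\ref{Main1}).

\smallskip
\noindent
\emph{Proof of (\ref{Main2}).} Fix $t=t_*$, and take the second family with $L:=\ln(e+t_*)$, so that $(1+t_*)^{1/L}\le e$. By (\ref{C2}) and (\ref{Asympt}), the operator
$$
\cD:=\de^2+L^{-1}(|Q|_2^2+|P|_2^2)
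$$
satisfies the assumptions of Lemma \ref{L-Stop}. By (\ref{DBound}) and symmetry, for each $j$,
\be\label{Tagged}
\bE\la\psi(t),(|Q_j|^2+|P_j|^2)\psi(t)\ra\le CL\,\bE\de^2\,.
\ee

Let $R(z_1,\ldots,z_n)$ be the conditional expectation, given $z_1,\ldots,z_n$, of the $n$-particle marginal of $|\psi(t)\ra\la\psi(t)|$. Let $R_M(z_1,\ldots,z_n)$ be the same object for a system of $M\ge n$ particles with factorized data, and with $Z'=Z$. The marginals of the density operator $\bE[R_M\otimes R]$ are the $n$-particle state of the $M$-body system and $\rho^{\mathbf n}_{\eps,N}(t)$. Since
$$
|y_j-y_j'|^2\le2|y_j-x_j(t)|^2+2|y_j'-x_j(t)|^2\,,
$$
and likewise for the momenta, (\ref{Tagged}) shows that the cost of this coupling is at most $CnL(\eps+1/N+1/M+D_N^{in})$. Letting $M\to\infty$, we get (\ref{Main2}) from (\ref{Spohn}) and lower semicontinuity. \qed

\section{Proof of Theorem \ref{T-General}}\label{S-General}

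In this section $o(1)$ denotes a quantity which tends to $0$ as $N\to\infty$, uniformly in $\eps\in(0,1]$.

\subsection{Bounded time intervals}

We use Theorem 3.1 in \cite{GPP}. For a bounded even $C^{1,1}$ potential and factorized T\"oplitz data, it states that the Monge-Kantorovich distance with cost $\min(1,|z-z'|)$ between $\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]$ and $\tilde W_\eps[\rho_\eps(t)^{\otimes n}]$ is $O((\ln\ln N)^{-1/2})$, uniformly in $\eps$ and $t\in[0,T]$, for fixed $n$ and $T$.

The fourth moments of these densities are bounded on $[0,T]$, uniformly in $\eps$ and $N$. Indeed, the derivatives of $|p_1|^2$ and $|y_1|^2$ are $2F_1\cdot p_1-i\eps\Div_{y_1}F_1$ and $2y_1\cdot p_1-id\eps$, where $F_1$ and its gradient are bounded, and Gronwall's inequality applies. The Hartree equation is treated in the same way. Therefore
\be\label{Finite}
\sup_{0\le t\le T}\dist_0\big(\tilde W_\eps[\rho_\eps(t)^{\otimes n}],\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)]\big)=o(1)\,.
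\ee

\subsection{Decay of the Hartree energy}

Let
$$
K_\eps:=\tfrac12\Tr(|p-y/\tau|^2\rho_\eps)\,,\qquad I_\eps:=\tfrac12\int\varrho_\eps V\star\varrho_\eps\,,\qquad\cE_\eps:=K_\eps+I_\eps\,.
$$
As in Lemma \ref{L-Dil}, $\cE_\eps'\le-2K_\eps/\tau$. Each interval $[0,T]$ thus contains a time at which $K_\eps\le C/\ln(1+T)$.

For $M>0$, let $\rho'(t)$ be the evolution of $T_\eps[\min(f^{in},M)]$ under the unitary propagator of (\ref{Hartree}). Then $\rho'\le\rho_\eps$ and $\rho'\le(2\pi\eps)^dM$. The Lieb-Thirring inequality \cite{LT} states that $\int A(y,y)^{1+2/d}dy\le C\Tr(-\Delta A)$ for $0\le A\le1$. After conjugation by $e^{i|y|^2/2\eps\tau}$, it gives $\int\rho'(y,y)^{1+2/d}dy\le CM^{2/d}K_\eps$. This bounds the mass of $\rho'$ in any ball of radius $R$, and we obtain
$$
I_\eps\le\sup_{|z|\ge R}V(z)+V(0)\Big(\int(f^{in}-M)_++C_{M,R}K_\eps^{d/(d+2)}\Big)\,.
$$
Choose $R$ and $M$ large, and then $T$ large. Since $\cE_\eps$ is nonincreasing, we conclude that
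$$
\kappa(T):=\frac1{1+T}+\sup_{0<\eps\le1}\cE_\eps(T)\to0\quad\hbox{as }T\to\infty\,.
$$

\subsection{Large times}

Fix $T$ and let $s:=1+T$. Write $\cE=\cH/N+\frac12(|p-Y/\tau|_2^2-|p|_2^2)$. The expectation of the first term is conserved, and equals the Hartree energy up to $O(1/N)$. That of the second is determined by the second moments of the one-particle Husimi function. By (\ref{Finite}),
$$
\Tr(\cE(T)\rho_{\eps,N}(T))=\cE_\eps(T)+o(1)\,.
$$

Let $\nu$ be the law of $y/s$ under $\tilde W_\eps[\rho_\eps(T)]$, and let $v$ have law $\nu^{\otimes N}$. Let $Y$ be independent of $v$, with law the position marginal of $\tilde W_\eps[\rho_{\eps,N}(T)]$. The quantity $\min_\si|Y/s-v_\si|_2$ is the quadratic Monge-Kantorovich distance between the empirical measures of $Y/s$ and $v$. Both approach $\nu$ in probability, by (\ref{Finite}) with $n=2$ and Proposition 2.2 in \cite{Sznitman}. The bound on fourth moments makes the family of measures $\nu$ relatively compact, and gives $\bE\min_\si|Y/s-v_\si|_2^2=o(1)$.

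The position marginals of $\tilde W_\eps[\rho]$ and $h_T^s[\rho]$ both arise from the position density of $\rho$ by adding a Gaussian noise, of variance at most $s$ per coordinate. Passing from one to the other costs at most $C/s$ in the previous expectation. By Lemma \ref{L-Mora} and (\ref{MUp}), for all $t\ge T$,
$$
\bE\Tr(\cM_v(t)\rho_{\eps,N}(t))\le\bE\Tr(\cM_v(T)\rho_{\eps,N}(T))\le C\kappa(T)+o(1)\,.
$$
Let $\nu_t$ be the image of $\nu$ under $u\mapsto(\tau u,u)$. Then (\ref{MLow}), (\ref{Relabel}) and (\ref{Switch}) imply
$$
\sup_{t\ge T}\frac1n\dist_t\big(\tilde W_\eps[\rho^{\mathbf n}_{\eps,N}(t)],(\nu_t\star\Gamma_0^1)^{\otimes n}\big)^2\le C\kappa(T)+o(1)\,.
$$
The measure $\nu_t$ does not depend on $N$. By (\ref{Spohn}), the same bound holds for $\rho_\eps(t)^{\otimes n}$. With (\ref{Finite}), this shows that the upper limit in Theorem \ref{T-General} is at most $C(n\kappa(T))^{1/2}$. We conclude by letting $T\to\infty$. \qed

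\section{Proof of Proposition \ref{P-Sharp}}\label{S-Sharp}

By the classical limit and lower semicontinuity, $\Delta_{n,N}(t)$ is at least the distance $\dist_t$ between $f(t)^{\otimes n}$ and the law of $n$ particles in the classical $N$-body system. We bound the latter from below.

Let $V_0$ be smooth and satisfy (H1), with $V_0=1-\frac12|z|^2$ for $|z|\le1$ and $V_0=0$ for $|z|\ge2$. Fix a unit vector $u$. Let $f^{in}$ be the law of $\pm(3u,u)+(a,b)$, where the sign is uniform and independent of $(a,b)$, and $|a|,|b|\le r:=1/100$. The particles form two groups which move apart. If $m$ is the proportion of signs $+$, then $G_N:=2\sqrt N(m-\frac12)$ converges in law to a standard Gaussian $G$, and
$$
\omega:=\sqrt m=\frac1{\sqrt2}\Big(1+\frac{G_N}{2\sqrt N}+O\Big(\frac{G_N^2}N\Big)\Big)\,.
$$
As long as both groups have diameter at most $1$, they do not interact. The center $\bar x$ of the group $+$ then moves uniformly, and its particles satisfy
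$$
\ddot x_j=\omega^2(x_j-\bar x)\ \hbox{ if }V=V_0\,,\qquad\ddot x_j=-\omega^2(x_j-\bar x)\ \hbox{ if }V=-V_0\,.
$$
The Vlasov characteristics obey the same equations, with $\omega^2=\frac12$ and $\bar x=(3+t)u$. The other group is analogous.

\smallskip
(1) Take $a,b$ independent and uniform in the ball of radius $r$. If $\frac14\le m\le\frac34$, the groups remain small for all times. At $t_N:=2\sqrt2\,\pi[\sqrt N]$, the Vlasov velocity in the group $+$ has the law of $u+b$. In the $N$-body system, its law converges to that of $u+b\cos(\pi G)-2^{-1/2}a\sin(\pi G)$, whose variance is strictly smaller.

\smallskip
(2) Take $a$ uniform in the ball of radius $r$, and $b=-a/\sqrt2$. The Vlasov velocities converge to $\pm u$ as $t\to\infty$. In the $N$-body system, $x_j-\bar x$ is its initial value times
$$
\frac12\Big(1-\frac1{\sqrt2\,\omega}\Big)e^{\omega t}+\frac12\Big(1+\frac1{\sqrt2\,\omega}\Big)e^{-\omega t}\,.
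$$
On the event $|G_N|\le1$ and for large $N$, this factor is bounded by $2$ up to $t_N=2^{-1/2}\ln N$, and $\xi_j(t_N)-u-G_Na_j/(4\sqrt2)\to0$ in probability. The mean square distance from $\xi_1(t_N)$ to $\{u,-u\}$ is thus bounded from below.

\smallskip
(3) Take $a,b$ as in (1), and $t=1$. The groups are then small for every $m$. Let $\varphi(\xi)$ be a Lipschitz function equal to $|\xi-u|^2$ for $|\xi-u|\le\frac12$, and to $0$ for $|\xi+u|\le\frac12$. Put
$$
A(m):=\bE\big|b\cosh\sqrt m+a\sqrt m\sinh\sqrt m\big|^2\,.
$$
At $m=\frac12$, both $A$ and $A'$ are positive. The function $N^{-1/2}\sum_j(\varphi(\xi_j)-\frac12A(\frac12))$ has a Lipschitz constant independent of $N$. We apply the central limit theorem to it, conditionally on the signs. The centering of the group contributes $O(N^{-1/2})$ in probability. The conditional mean of $\sum_j\varphi(\xi_j)$ is, to leading order, $NmA(\frac12)$ under $f(1)^{\otimes N}$ and $NmA(m)$ in the $N$-body system. The limit laws are therefore centered Gaussians with variances $\varsigma^2+\frac14A^2$ and $\varsigma^2+\frac14(A+\frac12A')^2$, with the same $\varsigma$. Since these differ, $\Delta_{N,N}(1)$ is bounded from below. \qed

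\appendix

\section{Proof of Lemma \ref{L-Prob}}\label{A-Prob}

Given $x_j$, the quantity $N(F_j(X)-E(t,x_j))$ is the sum of a bounded term and of $N-1$ independent, bounded, centered variables. Their variance is at most $C\tau^{-3}$, by Proposition \ref{P-Decay}. Expanding the fourth power,
$$
\bE e(t)^4\le C\big(N^{-2}\tau^{-6}+N^{-3}\tau^{-3}+N^{-4}\big)\le C\big(N^{-1/2}\tau^{-3/2}+N^{-1}\big)^4\,.
$$
The first assertion follows from Minkowski's inequality.

The velocities are bounded, and (\ref{Count}) is trivial for $R\ge\tau$. Up to a change of constant, it thus suffices to prove (\ref{Count}) for integer $\tau\le\sqrt N$, dyadic $R\le\tau$, and $x\in\{x_1,\ldots,x_N\}$. There are at most $N^2$ such cases.

Put $r:=R/\tau\le1$. Given $x_j$, the number of $k\ne j$ such that $|x_k-x_j|\le R$ is binomial, with mean at most $C_3Nr^3$. Let $\Theta:=C_4(Nr^{8/3}+1)$, where $C_4:=\max(36,e^2C_3)$. By Chernoff's inequality, this number exceeds $\Theta$ with probability at most
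$$
(eC_3Nr^3/\Theta)^\Theta\le(r^{1/3}/e)^\Theta\,.
$$
If $r\le N^{-1/4}$, this is at most $N^{-C_4/12}\le N^{-3}$. Otherwise $\Theta\ge36N^{1/3}$, and it is again at most $N^{-3}$. A union bound concludes the proof. \qed

\section{Husimi functions and couplings}\label{A-Husimi}

Let $s\ge1$. Let $\zeta,\zeta'$ be independent centered Gaussian vectors in $\bR^{dn}$, with variances $\eps s/2$ and $\eps/(2s)$ per coordinate. The law $\Gamma_t^s$ of $(\zeta+t\zeta',\zeta')$ is the Wigner function of the free evolution $g_t$ of the wave function $(\pi\eps s)^{-dn/4}e^{-|Y|^2/2\eps s}$. If $W_\eps[\rho]$ is the Wigner function of a density operator $\rho$, we set
$$
h_t^s[\rho]:=W_\eps[\rho]\star\Gamma_t^s\,.
$$
Up to the factor $(2\pi\eps)^{-dn}$, this is the expectation of $\rho$ in the phase space translates of $g_t$. It is a probability density, the construction commutes with taking marginals, and $h_0^1=\tilde W_\eps$. We denote by $\Op_t^s(b)$ the Weyl quantization of $b\star\Gamma_t^s$. Then $\Tr(\Op_t^s(b)\rho)=\int b\,h_t^s[\rho]$, so that $b\ge0$ implies $\Op_t^s(b)\ge0$.

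If $\tau\ge s$, the coordinates of $\zeta'$ and of $(\zeta+t\zeta')/\tau$ have variance at most $\eps/s$. Hence, if $b(Y,H)$ is one of the functions $|H-\Xi|_2^2$, $|Y/\tau-v|_2^2$ or $|H-Y/\tau|_2^2$,
\be\label{Noise}
b(Y,p)\le\Op_t^s(b)\le b(Y,p)+C\eps/s\,.
\ee
Moreover $\tilde W_\eps[\rho]\star\Gamma_t^s=h_t^s[\rho]\star\Gamma_0^1$. For $\tau\ge s$, this gives
\be\label{Switch}
\dist_t(\tilde W_\eps[\rho],h_t^s[\rho]\star\Gamma_0^1)^2\le Cn\eps/s\,,\qquad\dist_t(\tilde W_\eps[\rho],h_t^1[\rho])^2\le Cn\eps\,.
\ee
Recall also that convolution by a probability measure does not increase $\dist_t$.

Next, let $A,B$ be random elements of $(\bR^{2d})^N$ whose laws $\alpha,\beta$ are symmetric. The $n$-particle marginals satisfy
\be\label{Relabel}
\frac1n\dist_t(\alpha^{\mathbf n},\beta^{\mathbf n})^2\le\frac1N\bE\min_\si c_t(A,B_\si)\,.
\ee
To see this, let $\si$ be a minimizer, and let $\pi\in\fS_N$ be uniform and independent of $(A,B)$. Then $\si\pi$ is also uniform and independent of $(A,B)$. Thus $(A_\pi,B_{\si\pi})$ is an exchangeable coupling of $\alpha$ and $\beta$, of which we keep the first $n$ pairs.

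Finally, $\dist_t$ is lower semicontinuous under weak convergence, and $MK^\eps_{2,t}$ under convergence in trace norm. For the latter, consider a sequence of couplings whose marginals converge. If a projection $\Pi$ of finite rank carries all but $\eta$ of the mass of these marginals, then $\Pi\otimes\Pi$ carries all but $2\eta$ of the mass of the couplings. The sequence is therefore relatively compact in trace norm. Its limit points are couplings of the limits, and the cost, being the expectation of a nonnegative operator, is lower semicontinuous.

\end{document}
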